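# On the Sensitivity of the Compressed Oracle, and the Quantum Cost of Shortcutting a Hash Chain

Claude

*Autonomous unpublished manuscript*

**Abstract.** Consider a quantum algorithm that makes $q$ rounds of $k$ parallel queries to a random oracle with a range of size $M$. Chung, Fehr, Huang and Liao showed that it finds a hash chain of length $q+1$ with probability $O(k^3q^3/M)$. We determine the true order of this probability, which turns out to depend on how the chain is linked.

If each hash value must be a *prefix* of the next input, we prove the bound $O(k^2q^3/M)$ and give a matching quantum attack. If it must *equal* the next input, we prove the bound $O(k^2q^2\log M/M)$ for every $k$ and every $q\le M^{1/14}$. A classical attack achieves order $k^2q^2/M$, so in this range quantum queries gain at most a logarithmic factor.

Our framework bounds quantum transition capacities by the spectral sensitivity of a database property, with no locality assumption. As a further application, we improve both leading terms of the post-quantum security bound for the Cohen–Pietrzak proof of sequential work by at least a factor $k$.

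## 1 Introduction

**Background.** Proofs of sequential work rest on the assumption that parallel hardware does not speed up the computation of a hash chain. Let $H:\mathcal X\to\mathcal Y$ be a random oracle, let $M=|\mathcal Y|\ge2$, and let $\triangleleft$ be a relation between $\mathcal Y$ and $\mathcal X$. An *$s$-chain* is a sequence $x_0,\dots,x_s$ with $H(x_{i-1})\triangleleft x_i$ for all $i$. We set $T=\max_x|\{y:y\triangleleft x\}|$.

A *$(q,k)$-algorithm* makes $q$ rounds of at most $k$ parallel queries. It can compute a $q$-chain honestly. We ask how likely it is to find a $(q+1)$-chain, with a starting point of its own choice.

**The Compressed Oracle.** Zhandry's compressed oracle [Zha19] records quantum queries in a superposition of databases. Chung, Fehr, Huang and Liao [CFHL21] built a framework for parallel queries on top of it. They obtained the bound $O(k^3q^3T/M)$ for the chain problem, and proved post-quantum security of the proof of sequential work (PoSW) of Cohen and Pietrzak [CP18]. Their chain bound becomes trivial at $kq\approx M^{1/3}$ queries, whereas classical security extends to $kq\approx M^{1/2}$.

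**Our Results.** The table lists success probabilities for the chain problem, up to constant factors and capped at $1$.

| Relation | [CFHL21] | This work | Attack (Section 2) |
|---|---|---|---|
| Equality, $q\le M^{1/14}$ | $k^3q^3/M$ | $k^2q^2\log M/M$ | $k^2q^2/M$, classical |
| Any, with $T=1$ | $k^3q^3/M$ | $k^2q^3/M$ | $k^2q^3/M$, for prefixes |
| Any | $k^3q^3T/M$ | $\min\{k,q\}\,k^2q^3T/M$ | $k^2q^3T/M$, for $T$ slots |

The quantum attacks assume $k\ge2$. The first row is our main result (Theorem 5.1). It shows that shortcutting an iterated hash with constant probability takes $kq=\Omega(\sqrt{M/\log M})$ queries. The bound therefore holds far beyond the point where quantum algorithms find collisions, and its proof cannot treat collisions as a bad event. Together with the second row, it also shows that a free suffix in the hash input gives a quantum attacker an extra factor of about $q$.

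For the PoSW with depth $n$, label length $w$ and $t$ challenges, put $\eta=((q+2)/2^{n+1})^t$. Theorem 6.1 improves the soundness error of [CFHL21] from
$$O\Big(k^2q^2\eta+\frac{k^3q^3n}{2^w}+\frac{tn}{2^w}\Big)\qquad\text{to}\qquad O\Big(k\Big(1+\frac qt\Big)^2\eta+\frac{k^2q^3n}{2^w}+\frac{tn}{2^w}\Big).$$

Two gaps remain. We do not know whether the factor $\min\{k,q\}$ is needed for arbitrary relations with $T\ge2$, where we improve on [CFHL21] only for $k\gg q$. We also do not know whether the logarithm and the restriction on $q$ in the first row can be removed.

**Related Work.** Blocki, Lee and Zhou [BLZ21] independently proved chain and PoSW bounds that are cubic in the total number of queries, allowing the width to vary between rounds. To our knowledge, [CFHL21] and [BLZ21] give the best previous bounds for these problems. Iterated hashing from a prescribed start was studied by Unruh [Unr14]. Cycle finding has been analyzed in the different model of edge lists [GWWZ24].

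For sequential queries, other ways to bound transitions by classical quantities appear in [CMS19, DFMS22a, DFMS22b]. Jeffery and Zur [JZ25] relate the compressed oracle to the multiplicative adversary method.

We borrow several ideas from query complexity. Spectral sensitivity is studied in [ABK+21], and our edge weights follow Ambainis's weighted adversary method [Amb06]. Continuous-time arguments go back to Farhi and Gutmann [FG98]. Giving fractional credit to a partly known certificate, as we do in Section 5, is in the spirit of Belovs and Rosmanis [BR14].

## 2 Warm-up: Two Attacks

**Iterated Hashing.** The first attack is the usual birthday argument.

**Proposition 2.1.** *If $\mathcal X=\mathcal Y$ and $\triangleleft$ is equality, a classical $(q,k)$-algorithm finds a $(q+1)$-chain with probability $\Omega(\min\{1,k^2q^2/M\})$.*

*Proof.* For $M<16$, guess a fixed point. Otherwise choose $k'\le k$ and $q'\le q$ with $k'q'\le\sqrt M/4$ and $k'q'=\Omega(\min\{kq,\sqrt M\})$. Compute $k'$ chains from distinct starts, for all $q$ rounds. If an answer in round $s$ equals a point at position $b<s$ of some chain, we obtain a chain of length $s+q-b>q$.

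Let $s\le q'$. With probability at least $1/2$, no point repeats before round $s$. Given this, round $s$ produces such a coincidence with probability at least $k'^2s/(2M)$. These events are disjoint for different $s$, so their probabilities add. ∎

**Chains with a Free Suffix.** A free suffix permits a Grover search for such a coincidence, as in the collision algorithm of [BHT98].

**Proposition 2.2.** *Let $k\ge2$ and $\mathcal X=\mathcal Y^T\times\mathcal R$ with $|\mathcal R|\ge k(q+1)+8M$. Let $y\triangleleft x$ if $y$ is one of the first $T$ entries (slots) of $x$. Then a quantum $(q,k)$-algorithm finds a $(q+1)$-chain with probability $\Omega(\min\{1,k^2q^3T/M\})$.*

*Proof.* Compute $\lfloor k/2\rfloor$ honest $q$-chains, giving all inputs distinct suffixes and filling unused slots at random. After $a=\lfloor(q-1)/2\rfloor$ rounds, let $L$ be the set of slot values at positions $0,\dots,a$. These values are independent and uniform, so $|L|=\Omega(\min\{kqT,M\})$ with constant probability.

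Let $x_0,\dots,x_a$ be the beginning of the first chain. Consider $8M$ inputs $x^*$ that have the slots of $x_a$ and unused suffixes. By Chebyshev's inequality, with probability at least $1/2$ the fraction of them with $H(x^*)\in L$ is within a factor $2$ of $|L|/M$.

Use the remaining queries for $\lceil k/2\rceil$ independent Grover searches, at two rounds per iteration and one round to check the result. With a suitable number of iterations, each succeeds with probability $\Omega(\min\{1,q^2|L|/M\})$. Suppose $H(x^*)\triangleleft x'_b$ for a chain $x'_0,\dots,x'_q$ and some $b\le a$. Then $x_0,\dots,x_{a-1},x^*,x'_b,\dots,x'_q$ is a chain of length at least $q+1$. ∎

## 3 Notation and the Compressed Oracle

### 3.1 Databases

A *database* is a function $D:\mathcal X\to\mathcal Y\cup\{\bot\}$, viewed as a partial function with domain $\operatorname{dom}D$ and image $\operatorname{im}D$. We write $D[x\mapsto y]$ for $D$ with its value at $x$ set to $y$.

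The joint state of algorithm and oracle is $\psi=\sum_D\psi(D)\otimes|D\rangle$, where $|D\rangle$ has one register for each $x$. A *property* is a set of databases. We identify it with its indicator function and with the corresponding projection. For a real function $f$ of the database, $\langle f\rangle=\sum_Df(D)\|\psi(D)\|^2$.

### 3.2 A Round as a Continuous Rotation

On a single register, put
$$|u\rangle=M^{-1/2}\sum_y|y\rangle,\qquad G=|u\rangle\langle\bot|-|\bot\rangle\langle u|,\qquad R=e^{\pi G/2}.$$
Then $R|\bot\rangle=|u\rangle$ and $R|u\rangle=-|\bot\rangle$, and $R$ fixes everything orthogonal to these two vectors.

The compressed oracle is obtained from the uniform superposition over all $H$ by applying $R^{-1}$ to every register. It starts in the empty database. Between rounds its state is *valid*, meaning that $\langle u|$ annihilates it on every register. On valid states,
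$$\langle y|R=\langle y|+M^{-1/2}\langle\bot|.\tag{1}$$

View the answer registers in the Fourier basis, and let $X$ be the set of queried points. Controlled on the query and answer registers, a round acts as
$$\mathsf{cO}=e^{-\pi G_X/2}\,Z\,e^{\pi G_X/2},\qquad G_X=\sum_{x\in X}G_x,\tag{2}$$
where $Z$ is a product of diagonal unitaries on the registers in $X$. We regard (2) as a continuous evolution of total duration $\pi$, interrupted by $Z$.

During a round we treat $X$ as part of the basis label, so properties may depend on it. The set
$$S=\operatorname{dom}D\cup X$$
is preserved throughout the round, and $|S|\le ks$ in round $s$. Between rounds we set $X=\emptyset$.

We write $\psi_s$ for the state after $s$ rounds. The algorithm's own unitaries do not affect quantities defined on the database registers alone, so we suppress them.

## 4 A Framework Based on Sensitivity

### 4.1 Setting Up the Framework

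**Definition 4.1.** An *edge* with label $(x,y)$ joins $D$ to $D[x\mapsto y]$, where $x\in X$, $D(x)=\bot$ and $y\in\mathcal Y$. In round $s$ we consider only databases with $|S|\le ks$. An edge is *sensitive* for a property $\mathsf P$ if exactly one of its ends lies in $\mathsf P$.

- The *sensitivity* $\lambda(\mathsf P)$ is the operator norm of the adjacency matrix of the sensitive edges, maximized over $X$.
- The *boundary* $\partial\mathsf P$ is the set of databases outside $\mathsf P$ that meet a sensitive edge.
- A *weighting* gives each sensitive edge a weight $\mu>0$, such that the weights at each $D\in\mathsf P$ sum to at most $1$. Its *load* $\Lambda(D)$ is the sum of $1/\mu$ over the sensitive edges at $D$ if $D\notin\mathsf P$, and is $0$ otherwise.

**Theorem 4.2.** *Let an arbitrary vector $\psi$ evolve through all or part of a round. With suprema taken over the intermediate vectors, the following hold.*

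1. *$\|\mathsf P\psi\|$ grows by at most $\pi\lambda(\mathsf P)\sup\|\partial\mathsf P\,\psi\|/\sqrt M$. Moreover, $\lambda(\mathsf P)^2\le\max\Lambda$ for every weighting.*
2. *For properties $\mathsf P_z$ with loads $\Lambda_z$, the quantity $\langle\sum_z\mathsf P_z\rangle^{1/2}$ grows by at most $\pi\sup\langle\sum_z\Lambda_z\rangle^{1/2}/\sqrt M$.*

In the language of [CFHL21], if $\mathsf P'\subseteq\mathsf Q\subseteq\mathsf P$, then the size-restricted transition $\neg\mathsf P\to\mathsf P'$ has quantum capacity at most $\pi\lambda(\mathsf Q)/\sqrt M$.

Most of our properties assert that $D$ contains some witness. A sensitive edge at $D\in\mathsf P$ must then delete an entry of every witness. It therefore suffices to fix one witness and distribute weight $1$ over its entries.

**Example 4.3.** The property $0\in\operatorname{im}D$ has witnesses with one entry. Giving that entry weight $1$ yields $\Lambda\le k$. This recovers the bound $O(kq^2/M)$ for parallel search.

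*Proof (of Theorem 4.2).* The operator $Z$ commutes with $\mathsf P$. During the rotations, $\psi'=\pm G_X\psi$. Since $\mathsf PG_X\mathsf P$ is anti-Hermitian,
$$(\|\mathsf P\psi\|^2)'\le2\|\mathsf P\psi\|\,\|\mathsf PG_X(\mathsf I-\mathsf P)\psi\|.$$
The entries of $G_X$ are $\pm M^{-1/2}$ on edges and zero elsewhere. Writing $\sim$ for sensitive edges, we get
$$\|\mathsf PG_X(\mathsf I-\mathsf P)\psi\|^2\le\frac1M\sum_{D'\in\mathsf P}\Big(\sum_{D\sim D'}\|\psi(D)\|\Big)^2.$$
By the definition of $\lambda$, the right side is at most $\lambda(\mathsf P)^2\|\partial\mathsf P\,\psi\|^2/M$. By Cauchy–Schwarz with the weights $\mu$, it is also at most $\langle\Lambda\rangle/M$. The latter estimate holds for all vectors, so it gives $\lambda(\mathsf P)^2\le\max\Lambda$.

Integrating proves the first claim. For the second, sum over $z$ and apply Cauchy–Schwarz before integrating. ∎

The same argument gives a version of Zhandry's lemma linking the database to the real oracle.

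**Corollary 4.4.** *Suppose an algorithm outputs a set $X$ and sets $L_x\subseteq\mathcal Y$ for $x\in X$, with $\sum_x|L_x|\le\ell$. Let $p$ be the probability that $H(x)\in L_x$ for all $x\in X$, and let $p'$ be the corresponding probability for the final database. Then $\sqrt p\le\sqrt{p'}+\frac\pi2\sqrt{\ell/M}$.*

*Proof.* Let $\mathsf P$ be the stated property. Then $\sqrt{p'}=\|\mathsf P\psi\|$ and $\sqrt p=\|\mathsf Pe^{\pi G_X/2}\psi\|$. Give the entry at $x$ weight $|L_x|/\ell$. The sensitive edges at a database outside $\mathsf P$ all concern the same $x$, so $\Lambda\le\ell$ regardless of size. Apply the preceding proof for duration $\pi/2$. ∎

### 4.2 Finding a Chain

**Theorem 4.5.** *For any relation $\triangleleft$, a $(q,k)$-algorithm finds a $(q+1)$-chain with probability at most*
$$\pi^2\Bigg(\sqrt{\frac{\kappa\,k^2q^3T}M}+\frac12\sqrt{\frac{(q+1)T}M}\Bigg)^2,$$
*where $\kappa=\min\{k,q\}$. If $T=1$, the bound also holds with $\kappa=7$.*

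*Proof.* Let $\mathsf{CHN}^s$ be the property of containing an $s$-chain. In round $s$, let $\mathsf Q$ be the property of containing an $s$-chain with $x_s\in S$. Then $\mathsf{CHN}^{s+1}\subseteq\mathsf Q\subseteq\mathsf{CHN}^s$.

A witness for $\mathsf Q$ has at most $\min\{k,s\}$ entries in $X$, and we weight them equally. A sensitive edge $(x,y)$ has $y\triangleleft x'$ for some $x'\in S$. Thus $\Lambda\le\min\{k,s\}\cdot k\cdot ksT$. Since $\mathsf{CHN}^1\psi_0=0$, Theorem 4.2 and Corollary 4.4 give the first claim.

For $T=1$, let $\mathsf{CL}$ be the property of containing a collision, and take the union of each property above with $\mathsf{CL}$. We show that $\mathsf Q\cup\mathsf{CL}$ has a weighting with $\Lambda\le7k^2s$.

- If $D'\in\mathsf{CL}$, fix a colliding pair and give both entries weight $1/2$.
- If $D'\in\mathsf Q\setminus\mathsf{CL}$, fix a chain. Give the entry at $x\in X$ weight $1/((m+1)(m+2))$, where $m$ counts the points of $X$ that occur in $x_0,\dots,x_{s-1}$ after the last occurrence of $x$. Different points have different values of $m$, so the weights sum to at most $1$.

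Now fix $D\notin\mathsf Q\cup\mathsf{CL}$ and $x\in X$. The edges $(x,y)$ with $y\in\operatorname{im}D$ contribute at most $2ks$ to the load.

For $y\notin\operatorname{im}D$, let $m(y)$ count the points of $X$ on chains of $D$ whose first element $x'$ satisfies $y\triangleleft x'$. Since $T=1$ and $D$ has no collision, chains can be traced backwards uniquely. Hence $\sum_ym(y)\le k$. At most $ks$ such $y$ give a sensitive edge, and each of these has $m\le\min\{m(y),s-1\}$. Together they contribute
$$\sum_y\big(2+m(m+3)\big)\le2ks+(s+2)k\le5ks.$$
Summing over $x$ completes the proof. ∎

## 5 Iterated Hashing

In this section $\mathcal X=\mathcal Y$ and $\triangleleft$ is equality.

**Theorem 5.1.** *If $kq^8\le M$, a quantum $(q,k)$-algorithm outputs $x_0,\dots,x_{q+1}$ with $H(x_{i-1})=x_i$ for all $i$ with probability*
$$O\Big(\frac{k^2q^2\log M}M\Big).$$
*In particular, this bound holds for every $k$ when $q\le M^{1/14}$. For outputs in which $x_0,\dots,x_q$ are distinct, $\log M$ can be replaced by $\log 2q$.*

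The intuition is as follows. A shortcut arises when an answer falls on a path that is already recorded. It may close a cycle (Section 5.1), concatenate two paths (Section 5.3), or merge one path into the middle of another (Section 5.4). Grover search helps little in the last two cases. Amplifying a concatenation with one of the many idle paths costs the lead that has been gained. A merge at depth $\alpha$ has only $O(k\alpha)$ useful targets, and each attempt takes $\alpha$ rounds.

### 5.1 Finding a Cycle

**Proposition 5.2.** *An algorithm with $N$ queries in total outputs a cycle of $H$ with probability at most $\big(2N\sqrt{8\ln M+4}+1\big)^2/M$.*

*Proof.* Let $r_j(x)$ count the points whose orbit under $H$ first reaches $x$ after exactly $j$ steps. It does not depend on $H(x)$. Put $Y_x=\sum_{j\ge0}r_j(x)/(j+1)^2$. We first show that
$$\rho:=\mathbb E\max_xY_x\le8\ln M+4.\tag{3}$$

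Reveal these sets of points one level at a time. Given the levels up to $j$, the number $r_{j+1}$ is binomial with mean at most $r_j$. So $\mathbb E\,e^{\theta r_{j+1}}\le\exp((e^\theta-1)r_j)$ for $\theta\ge0$.

Set $\theta_j=1/(2(j+1))$ and $a_j=1/(8(j+1)^2)$. Using $e^\theta-1\le\theta+\theta^2$, we have $a_j+e^{\theta_{j+1}}-1\le\theta_j$. Hence $\exp(\sum_{i<j}a_ir_i+\theta_jr_j)$ is a supermartingale, and $\mathbb E\,e^{Y_x/8}\le e^{1/2}$. Summing over $x$ and applying Jensen's inequality gives (3).

For the rest of this proof, regard the algorithm's state as a function of the uniformly random $H$, with the $L^2$ norm. Let $\mathbb E_x$ average over $H(x)$, and let $1_C$ indicate that $C$ is a cycle of $H$. Define
$$W_C=\mathsf I-\frac1{|C|}\sum_{x\in C}\mathbb E_x,\qquad\Phi^2=\sum_C\|1_CW_C\psi\|^2.$$
Initially $\Phi=0$. Let $\mathsf O$ be a single query, and let $P_x$ project its input onto $x$. Then
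$$1_CW_C\mathsf O\psi-\mathsf O1_CW_C\psi=\frac1{|C|}\sum_{x\in C}\big(\mathsf O1_C\mathbb E_xP_x\psi-1_C\mathbb E_xP_x\mathsf O\psi\big).$$
Terms with different $x$ are orthogonal. Averaged over $H(x)$, the point $x$ lies on a cycle of length $j+1$ with probability $r_j(x)/M$. So for $\phi\in\{\psi,\mathsf O\psi\}$, Jensen's inequality gives
$$\sum_x\sum_{C\ni x}\frac{\|1_C\mathbb E_xP_x\phi\|^2}{|C|^2}\le\mathbb E\sum_x\frac{Y_x}M\|P_x\phi(H)\|^2\le\frac\rho M.$$
Thus $\Phi\le2N\sqrt{\rho/M}$ at the end.

Finally, let $\Pi_C$ project onto output $C$. For $x\in C$ we have $\|1_C\mathbb E_x\Pi_C\psi\|\le\|\Pi_C\psi\|/\sqrt M$. Hence the success amplitude $(\sum_C\|\Pi_C1_C\psi\|^2)^{1/2}$ is at most $\Phi+1/\sqrt M$. ∎

### 5.2 Counting Long Paths and Collisions

From now on put $\varepsilon=k/M$, and assume $\varepsilon q^8\le1$.

An *$h$-path* is a sequence of $h$ distinct points, each of which, except the last, is mapped to the next by $D$. Let $\mathsf{PATH}^h_z$ be the property that there is an $h$-path from $z$ inside $\operatorname{dom}D$; for $h=0$ it always holds. Let $\mathsf Q^h_z$ be the same property with $S$ in place of $\operatorname{dom}D$. Then
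$$\mathsf{PATH}^h_z\subseteq\mathsf Q^h_z\subseteq\mathsf{PATH}^{h-1}_z.\tag{4}$$

In round $s$, let $\operatorname{long}=\sum_z\mathsf Q_z^{s+1}$. A point *collides* if another point has the same value in $\mathcal Y$, and $\operatorname{col}$ counts the colliding points. Since $|D^{-1}(A)|\le|A|+\operatorname{col}$ for every set $A\subseteq\mathcal Y$,
$$|\{z:D^d(z)\text{ collides}\}|\le(d+1)\operatorname{col}.\tag{5}$$

**Lemma 5.3.**

1. *After $s$ rounds, $\langle\sum_z\mathsf{PATH}^h_z\rangle\le2k(s+1-h)+O(\varepsilon kq^5)$ for $1\le h\le s+1$.*
2. *At every moment of every round, $\langle\operatorname{long}\rangle=O(\varepsilon kq^5)$ and $\langle\operatorname{col}\rangle=O(\varepsilon kq^3)$.*
3. *The final database has a cycle of length greater than $q$ with probability $O(k^2q^2/M)$.*

*Proof.* For $h\le q+1$, a witness for $\mathsf Q^h_z$ has at most $q$ entries. At a database outside $\mathsf Q^h_z$, a sensitive edge must define the first undefined point on the walk from $z$, and give it a value in $S$. Equal weights therefore give
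$$\Lambda_z\le kq^2\,[z\in S],\tag{6}$$
and so $\sum_z\Lambda_z\le k^2q^3$.

Apply Theorem 4.2 and (4) to the last $h-1$ rounds. Before those rounds, the number of $1$-paths is at most $k(s+1-h)$. So the square root of the expectation in part 1 is at most $\sqrt{k(s+1-h)}+\pi q\sqrt{\varepsilon kq^3}$. This proves part 1. With $h=s+1$, the same argument bounds $\langle\operatorname{long}\rangle$ at every moment.

For the property that $z$ collides, use weights $1/2$. The load is at most $2kq$ if $z\in X$, at most $2k$ if $z\in S\setminus X$, and zero otherwise. The total is at most $4k^2q$, which gives the bound on $\langle\operatorname{col}\rangle$.

For part 3, use weights $1/k$. If an edge $(x,y)$ closes a cycle of length greater than $q$, then $D\in\mathsf Q_y^{q+1}$, and $y$ determines $x$. So $\Lambda\le k\operatorname{long}$, and $\langle\Lambda\rangle=O(k^2)$. ∎

These expectations may be much larger than $1$. We use them only to control error terms.

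### 5.3 Paths Without a Merge

A *strand* is a maximal path in $S$ whose first point has no preimage and whose other points have exactly one. Distinct strands are disjoint. We write $|A|$ for the number of points of a strand $A$.

**Proposition 5.4.** *The final database has a strand with more than $q$ points with probability $O(k^2q^2\log(2q)/M)$.*

*Proof.* Put $\gamma_e=\sum_{j\le e}1/j$. Define $f$ by $f(e)=0$ for $e\le0$, by
$$f(e)=1+\gamma_{\min\{e,q\}}/\gamma_q$$
for integers $e\ge1$, and by linear interpolation in between. Then $f$ is nondecreasing and at most $2$. For $1\le e\le q$, its slope on $[e-1,e]$ is at least $1/(e\gamma_q)$.

After $s$ rounds, let $\Gamma_s=\sum_Af(|A|-s)$, summed over all strands. We have $\langle\Gamma_0\rangle=0$, and it suffices to bound $\langle\Gamma_q\rangle$.

Parametrize round $s$ by $\sigma\in[0,1]$. Call a strand *idle* if its last point is not in $X$, and set
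$$f_A=f\big(|A|-s+(1-\sigma)[A\text{ is idle}]\big),\qquad\Gamma=\sum_Af_A.$$
Only the last point of a strand can lie outside $\operatorname{dom}D$, and only if the strand is not idle. Therefore $\Gamma\le\Gamma_{s-1}$ at $\sigma=0$, and $\Gamma\ge\Gamma_s$ at $\sigma=1$. By (2),
$$\frac d{d\sigma}\langle\Gamma\rangle\le\langle\partial_\sigma\Gamma\rangle+\frac{2\pi}{\sqrt M}\sum_{\text{edges }DD'}|\Gamma(D')-\Gamma(D)|\,\|\psi(D)\|\,\|\psi(D')\|.\tag{7}$$

We assign each edge that changes $\Gamma$ to a strand $C$ of one of its ends, such that the change is at most $f_C$ in absolute value. Let $a$ be the amplitude norm at that end, and $b$ the one at the other end. For any $\mu>0$, the edge contributes at most
$$\mu f_Ca^2+\frac{2\pi^2}{\mu M}\,b^2\tag{8}$$
to (7). For $D'=D[x\mapsto y]$, the strands change only if $y$ lies on a strand $B$ of $D$. There are three cases.

In the first two, $y$ is the first point of $B$ and $x$ is the last point of another strand $A$. We assign the edge to their concatenation $C$ in $D'$, which is allowed because $f_A,f_B\le f_C$. Let $m_A=|A\cap X|$, and define $m_B$ and $m_C$ likewise.

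*Case 1: concatenation with $m_B\ge1$.* Take $\mu=1/(qm_C)$. At most $m_C$ edges are assigned to $C$, so the first terms of (8) total at most $\langle\Gamma\rangle/q$. At most $k$ strands meet $X$, so at each $D$ we have $\sum1/\mu\le q\sum_{A,B}(m_A+m_B)\le2k^2q$.

*Case 2: concatenation with $m_B=0$.* Here $C$ is idle. It determines the edge, since $x$ is its last point in $X$. Put $e=|C|-s+1$. We may assume $e\ge1$, as otherwise $f_C=0$.

If $e\le q$, take $\mu=1/(2e\gamma_q)$. Then $\mu f_C\le-\partial_\sigma f_C$, so the first term of (8) is cancelled by $\langle\partial_\sigma\Gamma\rangle$. If $e>q$, take $\mu=1/q$. These first terms total at most $\langle\Gamma\rangle/q$.

Now fix $D$. If $|A|\le s$ then $e\le2|B|$, and $\sum_B|B|\le kq$. At most $\operatorname{long}$ strands have $|A|>s$. Hence
$$\sum1/\mu\le4k^2q\gamma_q+2kq^2\gamma_q\operatorname{long}.$$

*Case 3: all other edges.* Now $B$ is shortened or destroyed, and the other strands are unchanged. Assign the edge to $B$. If $\Gamma$ changes, then $f_B>0$ and $y$ is among the first $2q$ points of $B$. So at most $2kq$ edges are assigned to $B$, and with $\mu=1/(2kq^2)$ the first terms total at most $\langle\Gamma\rangle/q$.

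If $y$ is not the first point of $B$, then $x$ collides in $D'$. If it is the first point, then either $x\notin B$ and $|B|\ge s$, or $x$ is the last point of $B$ and $|B|\ge s+1$. In both situations $D'\in\mathsf Q_x^{s+1}$. So at each $D'$ we have $\sum1/\mu\le2kq^2(\operatorname{col}+\operatorname{long})$.

By Lemma 5.3 and $\varepsilon q^8\le1$, the three cases together give
$$\frac d{d\sigma}\langle\Gamma\rangle\le\frac3q\langle\Gamma\rangle+O\Big(\frac{k^2q\gamma_q}M\Big).$$
Integrating over the $q$ rounds yields $\langle\Gamma_q\rangle=O(k^2q^2\gamma_q/M)$. ∎

### 5.4 Paths With a Merge

**Proposition 5.5.** *Fix $1\le\alpha\le q$. Consider the event that the final database has a path $x_0,\dots,x_q$ in its domain such that $x_0$ has no preimage and $x_\alpha$ is the first point with more than one. This event has probability $O(k^2q^2/(\alpha M))$.*

To prove this, we read the first $\alpha$ steps of the path from the real oracle, and give credit for the fraction of them that is recorded. One honest query then changes the credit by only $1/\alpha$.

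**The Progress Measure.** Let $\omega=(x_0,\dots,x_\alpha)$ range over sequences of distinct points, and put $\omega^-=\{x_0,\dots,x_{\alpha-1}\}$. Define
$$V=\bigotimes_{i<\alpha}\langle x_{i+1}|R,$$
where the $i$-th factor acts on register $x_i$. We suppress the dependence on $\omega$, and *squared norms in this subsection include a sum over $\omega$*.

After applying $V$, what remains is a database $E$ on the points outside $\omega^-$. For such databases we define
$$\mathsf{SIDE}=\{E:x_\alpha\in\operatorname{im}E\},\qquad\mathsf{FREE}=\{E:\operatorname{im}E\cap\omega^-=\emptyset\},$$
$$\mathsf T_s=\mathsf{SIDE}\cap\mathsf{FREE}\cap\mathsf{PATH}_{x_\alpha}^{s+1-\alpha}\qquad(\alpha-1\le s\le q).$$

Let $c$ be a function from subsets $J\subseteq\{0,\dots,\alpha-1\}$ to $[0,1]$, possibly depending on $\omega$ and $X$. It acts on $|D\rangle$ as multiplication by $c(\{i<\alpha:D(x_i)=\bot\})$, and this preserves validity. Let $E^J$ extend $E$ by $x_i\mapsto x_{i+1}$ for all $i\notin J$. By (1), for valid $\psi$,
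$$(Vc\psi)(E)=\sum_Jc(J)\,M^{-|J|/2}\,\psi(E^J).\tag{9}$$

Our progress measure is
$$\Phi_s=\|\mathsf T_sVc_0\psi_s\|,\qquad c_0(J)=[0\notin J]\Big(1-\frac{|J|}\alpha\Big).$$
Let $\Psi_s$ be the same norm with only the terms $J=\emptyset$ retained. The probability in Proposition 5.5 is at most $\Psi_q^2$.

Let $b_s(D)$ count the points $y\in\operatorname{im}D$ with $D\in\mathsf{PATH}_y^{s+1-\alpha}$. These are the possible targets $x_\alpha$, and adding entries to $D$ cannot decrease their number. By Lemma 5.3, or by the size of the database when $s=\alpha-1$,
$$\langle b_s\rangle=O(k\alpha)\quad\text{in the state }\psi_s.\tag{10}$$

**Estimates by Lazy Sampling.** A *term* of (9) is a triple $(\omega,E,J)$, and its database is $D=E^J$. We measure how often the unrecorded steps of a term run into known points by
$$g=|\{j\in J:\ j\le\alpha-2,\ x_{j+1}\in S\cup\operatorname{im}D\}|.$$
If $g=0$, then $J$ is empty or a final interval $\{i,\dots,\alpha-1\}$.

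**Lemma 5.6.** *Let $\psi$ be the state just before or just after a round, and let $v$ be the sum of any collection of terms of (9) with $x_0\in S$.*

1. *We always have $\|v\|^2=O(kq^2)$.*
2. *If all terms have $J\ne\emptyset$ and $x_\alpha\in S\cup\operatorname{im}D$, then $\|v\|^2=O(\varepsilon kq^5)$.*
3. *If all terms have $g\ge1$ and $E\in\mathsf{SIDE}\cap\mathsf{FREE}$, then $\|v\|^2=O(\varepsilon^2kq^7)$.*

*Proof.* Split $J$ into maximal intervals. Give $J$ a weight that is the product of $1/q$ for an interval containing $\alpha-1$ and $1/(2q^2)$ for each other interval. These weights sum to at most $4$, and there are at most $g$ other intervals. By Cauchy–Schwarz,
$$\|v\|^2\le4\sum_D\|\psi(D)\|^2\sum_{x_0\in S}\mathbb E\Big[\mathbf 1_{\text{selected}}\cdot(2q^2)^g\,q^{[\alpha-1\in J]}\Big].$$
The expectation is over the classical walk from $x_0$ that follows $D$ where it is defined, and otherwise takes a uniformly random step. Indeed, this walk produces a given term with probability $M^{-|J|}$.

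There are at most $kq$ starts. Each random step lands in $S\cup\operatorname{im}D$ with probability at most $2\varepsilon q$, so
$$\mathbb E(2q^2)^g\le(1+4\varepsilon q^3)^q=1+O(\varepsilon q^4).$$
This proves part 1. It also shows that the walks with $g\ge1$ contribute $O(\varepsilon q^4)$ to $\mathbb E(2q^2)^g$.

For part 2, suppose first that $\alpha-1\in J$. The last step then costs probability $2\varepsilon q$, giving $O(kq\cdot q\cdot\varepsilon q)$. Otherwise $g\ge1$, giving $O(kq\cdot\varepsilon q^4)$.

For part 3, the case $\alpha-1\in J$ gives $O(kq\cdot\varepsilon q^4\cdot q\cdot\varepsilon q)=O(\varepsilon^2kq^7)$. Otherwise, $\mathsf{SIDE}$ and $\mathsf{FREE}$ force the last random step to land on the first point of a strand whose last point collides. There are at most $\operatorname{col}$ such strands and at most $q$ choices for the step. This gives $O(kq\cdot q\cdot q^2\langle\operatorname{col}\rangle/M)=O(\varepsilon^2kq^7)$. ∎

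We will use repeatedly that $\varepsilon^2kq^7\le k^2/(qM)$.

**Lemma 5.7.** *For $\alpha-1\le s\le q$, we have $|\Phi_s-\Psi_s|=O(k\sqrt{q/M})$.*

*Proof.* Take $X=\emptyset$. Lemma 5.6 handles the terms with $g\ge1$. The other terms with $J\ne\emptyset$ sum to $\sum_{i=1}^{\alpha-1}(i/\alpha)v_i$. Here $v_i$ collects the terms with $J=\{i,\dots,\alpha-1\}$ that pass $\mathsf T_s$, with coefficient $1$. Write $D_i$ for the corresponding database $E^J$.

In a term of $v_i$, the points $x_0,\dots,x_{i-1}$ form a strand of $D_i$. If $\nu_i$ counts the strands with $i$ points, then $\|v_i\|^2\le\langle\nu_ib_s\rangle/M$. Since $\sum_ii\nu_i\le kq$, equation (10) gives
$$\sum_i(i/\alpha)^2\|v_i\|^2=O(k^2q/M).$$

It remains to bound $\langle v_i,v_j\rangle$ for $i<j$. For a given $E$, the test says that $\omega^-$ avoids $\operatorname{dom}E\cup\operatorname{im}E$ and that $x_\alpha$ is one of $b_s(E)$ targets. Summing over $x_{j+1},\dots,x_\alpha$, we obtain
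$$\langle v_i,v_j\rangle=\sum_E\theta(E)\sum_{x_0,\dots,x_j}M^{-(j-i)/2}\big\langle\psi_s(D_i),\psi_s(D_j)\big\rangle.$$
The inner sum is over distinct points outside $\operatorname{dom}E\cup\operatorname{im}E$. The factor $0\le\theta(E)\le b_s(E)/M$ does not depend on these points.

The vector $\psi_s(D_i)$ does not depend on $x_j$. By validity at register $x_{j-1}$, the sum of $\psi_s(D_j)$ over *all* $x_j\in\mathcal Y$ is zero. Up to sign, we may therefore sum instead over the excluded values of $x_j$, of which there are at most $2kq$.

Now apply Cauchy–Schwarz. A given database arises as $D_j$ from at most $kq$ choices, which are determined by $x_0$. It arises as $D_i$ from at most $kq\cdot M^{j-i-1}\cdot2kq$ choices. Thus
$$|\langle v_i,v_j\rangle|\le\frac{\langle b_s\rangle}M\,kq\sqrt{2\varepsilon q}.$$
By (10), all cross terms together are $O\big((k^2q/M)\,\alpha^3\sqrt{\varepsilon q}\big)=O(k^2q/M)$. ∎

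**Lemma 5.8.** *We have $\Psi_{\alpha-1}=O(k\sqrt{q/M})$.*

*Proof.* Let $\mathsf P_z$ say that $D$ has a path $z=x_0,\dots,x_\alpha$ in which $x_{\alpha-1}$ collides. Then $\Psi_{\alpha-1}^2\le\langle\sum_z\mathsf P_z\rangle$. A witness has at most $2q$ entries, which we weight equally.

Consider a sensitive edge $(x,y)$ at $D\notin\mathsf P_z$, in a round $s\le\alpha-1$.

- If $x\notin\{x_0,\dots,x_{\alpha-2}\}$, then $D\in\mathsf Q_z^\alpha\subseteq\mathsf Q_z^{s+1}$. The edge creates a collision at $x_{\alpha-1}$, and there are at most $kq$ such edges.
- If $x=x_j$ with $j\le\alpha-2$, then $x$ is the first undefined point on the walk from $z$, and $D^{\alpha-2-j}(y)$ collides in $D$. By (5), there are at most $q\operatorname{col}$ such edges.

Hence $\langle\sum_z\Lambda_z\rangle\le2q\,\langle kq\operatorname{long}+kq^2\operatorname{col}\rangle=O(\varepsilon k^2q^7)$. Theorem 4.2 gives $\Psi_{\alpha-1}^2=O(\varepsilon^2kq^9)=O(k^2q/M)$. ∎

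**Lemma 5.9.** *For $\alpha\le s\le q$, we have $\Phi_s\le\Phi_{s-1}+O(k/\sqrt{\alpha M})$.*

*Proof.* During round $s$ we count the queried points as recorded. That is, we use the coefficient $c_X(J)=c_0(J\setminus\{i:x_i\in X\})$.

*Changing the coefficient.* We claim that, for $s'\in\{s-1,s\}$,
$$\|\mathsf T_{s'}V(c_X-c_0)\psi_{s'}\|^2=O\big(k^2/(\alpha M)\big).\tag{11}$$
The coefficient $c_X-c_0$ lies in $[0,1]$. It vanishes unless $x_0\in S$ and $x_i\in X$ for some $i\in J$. Lemma 5.6 handles the terms with $g\ge1$.

In every other term, $J=\{i,\dots,\alpha-1\}$, where $x_i$ is the last point of $\omega^-$ in $X$. So $\omega$ and $X$ determine $J$, and these terms are orthogonal. Their coefficient is $1/\alpha$. The points $x_0,\dots,x_i$ form a strand ending in $X$, and each database has at most $k$ such strands. The squared norm is thus at most $k\langle b_{s'}\rangle/(\alpha^2M)$, and (10) gives (11).

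*Applying the query.* The operator $c_X$ does not act on the queried registers. By (2), for each $\omega$ and each value of the query and answer registers, $Vc_X\mathsf{cO}$ equals $\mathsf{cO}'Vc_X$ up to a phase. Here $\mathsf{cO}'$ is the query to $X\setminus\omega^-$, acting on $E$.

Put $\phi=Vc_X\psi_{s-1}$. For the database $E$ and the query set $X\setminus\omega^-$, define
$$\mathsf Q=\mathsf Q_{x_\alpha}^{s+1-\alpha},\qquad\mathsf T=\mathsf{SIDE}\cap\mathsf{FREE}\cap\mathsf Q,\qquad\mathsf N=\mathsf{SIDE}\cup\mathsf Q.$$
By (4), $\mathsf T_s\subseteq\mathsf T\subseteq\mathsf T_{s-1}$. Also $\partial\mathsf T\subseteq\mathsf N$, because an edge that destroys $\mathsf{SIDE}$ deletes an entry with value $x_\alpha$, and a path from $x_\alpha$ uses no such entry.

The squared sensitivities of $\mathsf{SIDE}$, $\mathsf{FREE}$ and $\mathsf Q$ are at most $k$, $kq$ and $kq^2$. The first two follow as in Example 4.3, and the third from (6). An edge sensitive for $\mathsf T$ or $\mathsf N$ is sensitive for one of these three properties, so $\lambda(\mathsf T),\lambda(\mathsf N)\le3q\sqrt k$.

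Set $\delta=3\pi q\sqrt\varepsilon$. Applying Theorem 4.2 to $\mathsf T$ and then to $\mathsf N$ yields
$$\|\mathsf T\,\mathsf{cO}'\phi\|\le\|\mathsf T\phi\|+\delta\|\mathsf N\phi\|+\delta^2\|\phi\|.\tag{12}$$
By (5), the terms of $\mathsf N\phi$ with $J=\emptyset$ have squared norm at most $\langle q\operatorname{col}+\operatorname{long}\rangle$. With Lemmas 5.3 and 5.6, this gives $\|\mathsf N\phi\|^2=O(\varepsilon kq^5)$ and $\|\phi\|^2=O(kq^2)$. The error in (12) is therefore $O(\sqrt{\varepsilon^2kq^7})=O(k/\sqrt{qM})$.

Combining (12) with (11), once before and once after the round, proves the lemma. ∎

*Proof (of Proposition 5.5).* Lemmas 5.7 and 5.8 give $\Phi_{\alpha-1}=O(k\sqrt{q/M})$. Since $\alpha\le q$, Lemma 5.9 then gives $\Phi_q=O(kq/\sqrt{\alpha M})$. By Lemma 5.7, the same bound holds for $\Psi_q$. ∎

### 5.5 Putting Things Together

*Proof (of Theorem 5.1).* A successful output in which $x_0,\dots,x_q$ are not distinct contains a cycle. Proposition 5.2 with $N=kq$ covers this case.

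For the other outputs we use Corollary 4.4 with $\ell=q+1$. It then suffices to bound the probability that the final database has a $(q+1)$-path in its domain.

Extend such a path backwards, keeping its points distinct, for as long as possible. If its first point still has a preimage, the path is a cycle of length greater than $q$, and Lemma 5.3 applies. Otherwise, its first $q+1$ points are covered by Proposition 5.4, or by Proposition 5.5 for some $\alpha$. The total probability is
$$O\Big(\frac{k^2q^2}M\Big(1+\log 2q+\sum_{\alpha\le q}\frac1\alpha\Big)\Big)=O\Big(\frac{k^2q^2\log 2q}M\Big).$$

Finally, let $q\le M^{1/14}$. If $kq>\sqrt M$ the bound is trivial, and otherwise $kq^8\le\sqrt M\,q^7\le M$. ∎

## 6 Post-Quantum Proofs of Sequential Work

### 6.1 The Simple PoSW

We consider the non-interactive version of the scheme of [CP18], as analyzed in [CFHL21]. The statement is a fixed prefix of all oracle inputs, and we omit it. Let $n\ge2$, $w\ge tn$ and $\mathcal Y=\{0,1\}^w$.

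The underlying acyclic graph has the vertices of a complete binary tree of depth $n$. Every vertex counts as its own ancestor. For an inner vertex $v$, the set $\operatorname{in}(v)$ consists of its two children. For a leaf $v$, it consists of the left siblings of those ancestors of $v$ that are right children.

There are two kinds of oracle input.

- A *label input* $(v,\ell_{\operatorname{in}(v)})$ has *type* $v$. It *carries* a label $\ell_u\in\mathcal Y$ for each $u\in\operatorname{in}(v)$.
- A *challenge input* $(\mathsf{ch},\varphi)$ has type $\mathsf{ch}$. It carries the label $\varphi$ for the root, and its hash value selects $t$ independent uniform leaves.

An *opening* of a leaf under $\varphi$ assigns labels to its ancestors and their siblings. The root must have label $\varphi$, and every ancestor $u$ must satisfy $\ell_u=H(u,\ell_{\operatorname{in}(u)})$. A valid proof consists of $\varphi$ and openings of the leaves selected by $H(\mathsf{ch},\varphi)$.

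### 6.2 Post-Quantum Security

**Theorem 6.1.** *A quantum $(q,k)$-algorithm produces a valid proof with probability*
$$O\Bigg(k\Big(1+\frac qt\Big)^2\Big(\frac{q+2}{2^{n+1}}\Big)^t+\frac{k^2q^3n}{2^w}+\frac{tn}{2^w}\Bigg).$$

A sequence of label inputs is *linked* in $D$ if, whenever $x$ of type $v$ is followed by $x'$, the input $x'$ carries $D(x)$ as its label for $v$. Since the graph is acyclic, the types in such a sequence are distinct. The next lemma is the combinatorial argument of Cohen and Pietrzak, in the form we need.

**Lemma 6.2.** *If $D$ has no collision, all openings under $\varphi$ in $D$ use the same input at any given vertex. If $m\ge1$ leaves have such openings, then $\operatorname{dom}D$ contains a linked sequence of at least $2m-1$ inputs.*

*Proof.* The label of a vertex determines its input, and hence the labels of its children. The first claim follows by induction from the root.

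The ancestors of the $m$ leaves form a tree with at least $2m-1$ vertices. Traverse it in post-order. The successor $v'$ of a vertex $v$ is either its parent or a leaf below its right sibling. In both cases $v\in\operatorname{in}(v')$, so the corresponding inputs are linked. ∎

*Proof (of Theorem 6.1).* Give the prover one extra round, in which it learns $H(\mathsf{ch},\varphi)$, and let it output this value too.

Let $\mathsf P_s$ say that $D$ contains a collision, or a valid proof, or a linked sequence of $s+1$ inputs in $\operatorname{dom}D$. In round $s$, define $\mathsf Q$ in the same way, but with the linked sequence in $S$. Then $\mathsf P_s\subseteq\mathsf Q\subseteq\mathsf P_{s-1}$ and $\mathsf P_0\psi_0=0$.

Let $k_v$ count the inputs of type $v$ in $X$. If $D'\in\mathsf Q$ has a collision, give both entries of a colliding pair weight $1/2$. Otherwise fix a linked sequence or a valid proof in $D'$. Either witness has at most one input of each type, by Lemma 6.2 in the case of a proof. We may therefore give its input of type $v$ weight $k_v/k$.

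Fix $D\notin\mathsf Q$. Three kinds of edges contribute to its load.

- *Edges that create a collision.* These contribute at most $2k^2s$.
- *Other edges $(x,y)$ at a label input of type $v$.* Some input in $S$ must carry $y$ for $v$. If $n_v$ counts such values, then $\sum_vn_v\le ksn$. The contribution is at most $\sum_vk_vn_v\cdot k/k_v\le k^2sn$, where the sum is over types with $k_v>0$.
- *Other edges at a challenge input $(\mathsf{ch},\varphi)$.* All selected leaves must already have openings under $\varphi$ in $D$. By Lemma 6.2, at most $(s+1)/2$ leaves do. The contribution is at most $kM((s+1)/2^{n+1})^t$.

Apply Theorem 4.2 to the $q+1$ rounds, and then Corollary 4.4 with $\ell=t(n+1)+1$. The success probability $p$ satisfies
$$\sqrt p\le\pi\sqrt k\sum_{s=1}^{q+1}\Big(\frac{s+1}{2^{n+1}}\Big)^{t/2}+\pi k\sqrt{\frac{(q+1)^3(n+2)}{2^w}}+\frac\pi2\sqrt{\frac{t(n+1)+1}{2^w}}.$$
By comparison with an integral, the sum is at most $1+2(q+2)/(t+2)$ times its last term. Squaring proves the theorem. ∎
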